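# Exclusion statistics of fractional quantum Hall quasiparticles: a proof on the thin torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quasiparticles of the $\nu=1/3$ state obey Haldane's exclusion principle with $\beta_{qp}=2-1/3$, in the exact spectrum of electrons on a torus of small fixed circumference and arbitrary length. The interaction may be any finite set of pseudopotentials whose last member is repulsive, and no matrix element is dropped. The quasiparticle band has exactly the predicted dimension, and the gap above it is uniform in the number of electrons. We also obtain a gapped state at $\nu=2/5$ whose quasiholes have $\beta=3/5$. The effective interaction between quasiparticles is non-monotonic and binds them. As a result the ground-state energy density is exactly linear between $1/3$ and $2/5$, so that neither $4/11$ nor any other fraction in this interval is incompressible.

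---

Identical particles in two dimensions can be classified by their exchange phase, or by how quickly they use up the states open to them. Haldane [1] based a definition of fractional statistics on the second property: each added particle removes $\beta$ single-particle states. For the fractional quantum Hall state at $\nu=1/m$ he argued that $\beta=1/m$ for quasiholes (qh) and $\beta=-1/m$ for quasiparticles (qp).

Johnson and Canright [2] counted the low-lying levels of a few electrons on a sphere near $\nu=1/3$. They confirmed $\beta_{qh}=1/3$ but found $\beta_{qp}=2-1/3$. They also found a non-monotonic and partly negative interaction between qp, from which they inferred that $\nu=4/11$ is unstable.

Here we prove these statements about qp for arbitrarily many electrons on a thin torus. The difficulty is that qp states, unlike qh states, are not zero modes of the Hamiltonian, and their exact wavefunctions are unknown. We therefore compare the whole spectrum, level by level, with that of a classical lattice gas. The error is proportional to the excitation energy and does not grow with the system.

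The evidence for $\beta_{qp}=5/3$ has so far come from small systems and from composite-fermion counting [2,3]. Numerical work also indicates that $4/11$ is compressible for the pseudopotential $V_1$ alone [4], although this fraction is seen in real samples [5]. Bound states of anyons have been found numerically for screened interactions [6]. On a thin torus one usually keeps only the electrostatic terms [7]. Counting low-energy configurations then gives $\beta_{qp}=2/3$, and the statistics is observed numerically to change as the torus is widened [8].

Rigorous work has concentrated on the gap above the zero modes, first for truncated interactions [9] and recently for the full $V_1$ interaction on the sphere [10]. Closest to ours is the work of Lemm *et al.* [11] on the full $V_1$ interaction on a thin torus. They prove the gap at $\nu=1/3$, and they determine the ground-state energy above that filling to within $O(q^8)$ per added electron, in the units introduced below. The gap above the qp band is of order $q^{12}$ and the binding energy is of order $q^{15}$, so neither is visible at that accuracy.

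We first need the periodic form of Haldane's counting [12]. For $n$ excitations on a torus with $L$ flux quanta it is

$$
\Omega_n=\frac{L}{d+(1-\beta)n}\binom{d+(1-\beta)n}{n},\tag{1}
$$

where $d=L/3$ near $\nu=1/3$ and $d=L/5$ near $\nu=2/5$. The binomial counts $n$ bosons in $d+1-\beta n$ states, and the prefactor accounts for translations around the torus.

Let the circumference be $2\pi/\kappa$ magnetic lengths, and put $q=e^{-\kappa^2/2}$. The lowest-Landau-level orbitals form a ring $\mathbb Z_L$, and the Hamiltonian is [13]

$$
H=\sum_{j\in\mathbb Z_L}\ \sum_{\substack{r,r'\ge1\\ r\equiv r'\ (\mathrm{mod}\ 2)}}M_{rr'}\,c^\dagger_{j+(r-r')/2}\,c^\dagger_{j+(r+r')/2}\,c_{j+r}\,c_j,\qquad M_{rr'}=m_{rr'}\,q^{(r^2+r'^2)/2}.\tag{2}
$$

We assume that $m$ is real, symmetric and independent of $L$, and that for some constant $\Lambda$

$$
|m_{rr'}|\le\Lambda^{r+r'},\qquad m_{11},\ m_{22},\ |m_{13}|\ge1/\Lambda.\tag{3}
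$$

For pseudopotentials $V_1,V_3,\dots,V_p$ one has

$$
m_{rr'}\propto\sum_l \frac{V_l}{2^l\,l!}\,\mathsf H_l(\kappa r/\sqrt2)\,\mathsf H_l(\kappa r'/\sqrt2),
$$

with $\mathsf H_l$ the Hermite polynomials. If $V_p>0$, the energy unit can be chosen so that $m_{rr'}\to(rr')^p$ as $\kappa\to\infty$, with $|m_{rr'}|$ bounded by a constant times $(rr')^p$. Thus (3) holds on every sufficiently thin torus. This covers the $V_1$ model, where $m_{rr'}=rr'$, and the $V_1,V_3$ model of Ref. [2]. Constants $C$ and $O(\cdot)$ below depend only on $\Lambda$.

Write $t=M_{13}$ and define four energies,

$$
u=M_{11},\qquad v=M_{22},\qquad J=\frac{2t^2v}{u^2},\qquad\gamma=\frac{t^2v^2}{u^3}.\tag{4}
$$

They are of order $q$, $q^4$, $q^{12}$ and $q^{15}$. In the $V_1$ model they equal $q$, $4q^4$, $72q^{12}$ and $144q^{15}$. Let $\#w$ be the number of places on the ring at which the occupation string $w$ occurs. Our lattice gas is

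$$
K=u\,\#11+v\,\#000+J\,\#10101+\gamma I,\qquad I=\#10100100+\#00100101.\tag{5}
$$

**Theorem.** *There are $q_0,L_0,C$, depending only on $\Lambda$, with the following property. For $q<q_0$ there are numbers $e_0,\mu$ independent of $L$, and for every $L\ge L_0$ a unitary $U$ conserving the electron number $N$, such that*

$$
\pm\left(U^\dagger HU-e_0L-\mu N-K\right)\le\delta\,(K+\gamma),\qquad\delta=Cq^{1/2}.\tag{6}
$$

*In the $V_1$ model $e_0=-\mu/3$ and $\mu/3=4q^4-72q^{12}-576q^{15}+O(q^{31/2})$.*

We give the consequences first and the proof afterwards. At fixed $N$, let $E_1\le E_2\le\dots$ be the eigenvalues of $H-e_0L-\mu N$, and let $k_1\le k_2\le\dots$ be those of $K$. The min-max principle gives

$$
|E_j-k_j|\le\delta\,(k_j+\gamma)\qquad\text{for every }j.\tag{7}
$$

Summing $3-g$ over the spacings $g$ between consecutive electrons gives the identity

$$
n\equiv3N-L=2\,\#11+\#101-\#000.\tag{8}
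$$

Consider first $n_h=-n>0$ quasiholes, with $N\ge1$. The $(L/N)\binom{N+n_h-1}{n_h}$ configurations without $11$ or $101$ have $K=vn_h$. By (8), all others have $K\ge v(n_h+1)$. Hence for $n_h\le1/(10\delta)$ there is a band below a gap of at least $v/2$. Its dimension is (1) with $\beta_{qh}=1/3$, the familiar zero-mode count.

Now take $n\ge1$ quasiparticles, with $n'\equiv2L-5N\ge0$, so that $1/3<\nu\le2/5$. A configuration without $11$, $000$ or $10101$ is a tiling of the ring by $n$ tiles $10100$ and $n'$ tiles $100$. The number of tilings is

$$
\Omega_n=\frac{L}{n+n'}\binom{n+n'}{n},\qquad n+n'=\frac L3-\frac23\,n.\tag{9}
$$

In a tiling, $I$ counts the boundaries between unlike tiles. If the long tiles form $b$ droplets, then $K=2\gamma b$. Here $1\le b\le\min(n,n')$, except that $K=0$ when $n'=0$.

Every other configuration has $K\ge J$. For $n\ge2$ the configuration $10\,(10100)^{n-1}(100)^{n'+1}$ has $K=J+2\gamma$. Equation (7) now gives our main result.

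**Corollary.** *If $\min(n,n')\le J/(8\gamma)$, the lowest $\Omega_n$ levels are separated from all others by a gap of at least $J/2$, whatever the size of the system. For $n\ge2$ this gap equals $J-2\gamma\min(n,n')+O(\delta J)$. The dimension $\Omega_n$ is given exactly by (1) with*

$$
\beta_{qp}=2-\tfrac13 .
$$

In the $V_1$ model the condition is $\min(n,n')\le1/(16q^3)$. It holds for any given number of qp once the torus is thin enough.

The value $2/3$ of Ref. [8] appears at a coarser resolution. The $(L/N)\binom Nn$ configurations without $11$ or $000$ have $K\le2Jn$, and all others have $K\ge v$. For $n\le v/(8J)$ they give an isolated group of levels with $\beta=2/3$. The energy $J$, which comes from virtual pair hopping, splits the $\beta=5/3$ band off the bottom of this group.

The corollary also describes $\nu=2/5$. For $n'=0$ it gives five lowest states below a gap $J(1+O(\delta))$. They are exactly degenerate by magnetic translation symmetry. Since $n+n'=L/5+2n'/5$, Eq. (9) is also (1) for $n'$ quasiholes of this state, with $\beta=3/5$.

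To see that $2/5$ is incompressible, sum $5-2g$ over the spacings. Each spacing 2 is followed by a spacing 1, a spacing 2 or a spacing of at least 3, so $5N-2L\le4\,\#11+\#10101$. Therefore $K\ge J(5N-2L)$, and the ground-state energy density has a cusp at $2/5$.

We can next read off the interaction between qp. One qp has $L$ states with $K=2\gamma$. For two qp and $n'\ge2$, we subtract the energy $4\gamma$ of two single qp and find three groups of levels.

| Spacings | Number of states | Interaction energy |
|---|---|---|
| $\dots3,2,2,3\dots$ | $L$ | $+J\,(1+O(\delta))$ |
| $\dots3,2,3,2,3\dots$ | $L$ | $-2\gamma\,(1+O(\delta))$ |
| larger separations | $L(n'-1)/2$ | $O(\delta\gamma)$ |

The repulsive core is what raises $\beta_{qp}$ to $5/3$. Just outside it is an attractive well, the counterpart on the torus of the negative pseudopotential reported in Ref. [2].

The well decides the fate of the daughter states. Whenever $1/3<N/L<2/5$ we have $k_1=2\gamma$, attained by a single droplet of the $2/5$ pattern. The ground-state energy of $H$ is therefore

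$$
e_0L+\mu N+2\gamma\,(1+O(\delta)).\tag{10}
$$

The last term is bounded uniformly in $L$. At fixed $q$, the energy per orbital thus tends to exactly $e_0+\mu\nu$ throughout the interval. It has no cusp there, so no fraction strictly between $1/3$ and $2/5$ is incompressible.

At a finite density of qp the band overlaps higher levels, but the statistics survives in the entropy. Fix $\nu\in(1/3,2/5)$, and let the temperature $T$ satisfy $\gamma/T\to0$ and $J/T\to\infty$ as $q\to0$. Then

$$
\lim_{q\to0}\ \limsup_{L\to\infty,\ N/L\to\nu}\Big|\frac1L\ln\sum_je^{-E_j/T}-s(\nu)\Big|=0,\tag{11}
$$

where $s(\nu)=-(1-2\nu)[f\ln f+(1-f)\ln(1-f)]$ and $f=(3\nu-1)/(1-2\nu)$. This is the limit of $L^{-1}\ln\Omega_n$, which is the Haldane–Wu entropy [14] for $\beta=5/3$.

The lower bound in (11) follows from (7), since each tiling has $K\le2\gamma n$. For the upper bound put $y=e^{-(1-\delta)J/T}$, which tends to zero. By (7), for any $z>0$ the sum is at most

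$$
e^{\delta\gamma/T}z^{-N}\sum_\sigma z^{N(\sigma)}y^{\#11+\#000+\#10101}\le16\,e^{\delta\gamma/T}z^{-N}\lambda(y,z)^L .
$$

Here $\sigma$ runs over all configurations, and $\lambda$ is the spectral radius of the corresponding $16\times16$ transfer matrix. It is continuous in $y$, and at $y=0$ it solves $z\lambda^{-3}+z^2\lambda^{-5}=1$. Choosing $z$ so that $z^2\lambda^{-5}=f$ gives $\ln\lambda-\nu\ln z=s(\nu)$, which proves (11).

We now prove the theorem. We introduce norms adapted to $K$, make one explicit rotation, and remove what is left by a convergent iteration. Local rotations of this kind are an established tool [15,16], as are relative bounds [16,17], and Ref. [11] also exploits the freedom to add a chemical potential. What we must handle in addition is the coexistence of two phases, and perturbations much larger than the smallest energy $\gamma$ in $K$. Throughout, $q$ is small enough that $u>v>J>\gamma$.

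A configuration on an interval that avoids the five strings in (5) is a piece of $(100)^\infty$ or of $(10100)^\infty$. Indeed, if it does not contain $101$, all its spacings are 3. If it does, the exclusion of $11$, $10101$, $000$, $11$ and $10100100$, in that order, forces the next five orbitals to be $00101$. The same reasoning applies to the left. The two patterns have eight translates in all, and any seven consecutive orbitals distinguish them.

An *arc* is an interval of length $15\le\ell<L$, or the whole ring, with $\ell=L$. An operator *belongs* to an arc $X$ if it is a number-conserving polynomial in the $c_j,c_j^\dagger$ with $j\in X$. Unless $X$ is the ring, we also require that it commute with the occupation numbers $\hat n_j$ of the first seven and last seven orbitals of $X$. It then commutes with every term of $K$ not contained in $X$, and it belongs to every larger arc.

Let $K_X$ be the sum of the terms of $K$ contained in $X$, and let $\rho=(K_X+\gamma)^{1/2}$. For Hermitian $W$ and anti-Hermitian $A$ belonging to $X$, define

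$$
|W|=\|\rho^{-1}W\rho^{-1}\|,\qquad|A|=\|\rho A\rho^{-1}\|.
$$

Enlarging $X$ adds to $K_X$ an operator $K'\ge0$ that commutes with $W$ and $A$. This cannot increase $|W|$, since $\pm W\le|W|(K_X+\gamma)$. Nor can it increase $|A|$: the norm of $A$ equals its spectral radius, so $\|A\|\le|A|$ and $A^\dagger K'A\le|A|^2K'$. Because $[W,A]=WA+(WA)^\dagger$, we have $|[W,A]|\le2|W||A|$ on the union of two overlapping arcs.

An *interaction* $W$ is a sequence of terms $W_\ell$ belonging to the arcs $\{1,\dots,\ell\}$. It stands for the sum of all $L$ translates of all its terms. Put

$$
\|W\|_\alpha=\sum_\ell e^{\alpha\ell}|W_\ell|,\qquad\|W\|^+_\alpha=\sum_\ell\ell\,e^{\alpha\ell}|W_\ell|,
$$

and likewise for $A$. To form $[W,A]$ we commute overlapping terms and assign each result to the union of the two arcs. Arcs of lengths $\ell,\ell'$ overlap in at most $\ell+\ell'$ relative positions. Using $xe^{-\eta x}\le1/(e\eta)$, we get

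$$
\|W\|^+_\alpha\le\eta^{-1}\|W\|_{\alpha+\eta},\qquad\|[W,A]\|_\alpha\le\eta^{-1}\|W\|_{\alpha+\eta}\|A\|_{\alpha+\eta}.\tag{12}
$$

Applying this $k$ times with $\eta/k$ bounds the $k$-fold commutator, divided by $k!$, by $(e\|A\|_{\alpha+\eta}/\eta)^k\|W\|_{\alpha+\eta}$. In particular, for $0\le s\le1$,

$$
\|e^{-sA}We^{sA}\|_\alpha\le2\|W\|_{\alpha+\eta}\qquad\text{if }\|A\|_{\alpha+\eta}\le\eta/6.\tag{13}
$$

The same estimates hold with the ordinary operator norm in place of $|\cdot|$.

**Lemma 1.** *There is a number-conserving anti-Hermitian $S$ such that*

$$
e^{-S}He^{S}=(v-J-4\gamma)\,n+w\,(N-n)+K+W,\qquad\|W\|_2\le Cq^{1/2},
$$

*where $w=M_{33}-t^2/u$. The terms $W_\ell$ with $\ell<L$ do not depend on $L$.*

*Proof.* Write

$$
H=H_0+F_{33}+F_0+F_1+F_{24}+F_{15}+R,\qquad H_0=\sum_j(u\,\hat n_j\hat n_{j+1}+v\,\hat n_j\hat n_{j+2}).
$$

Here $F_{rr'}$ collects the terms of (2) with indices $\{r,r'\}$, and $F_0+F_1=F_{13}$ consists of the moves $1001\leftrightarrow0110$. The part $F_0$ is the one in which both flanking orbitals are empty:

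$$
F_0=t\sum_j(p_j+p_j^\dagger),\qquad p_j=(1-\hat n_{j-1})(1-\hat n_{j+4})\,c^\dagger_{j+1}c^\dagger_{j+2}c_{j+3}c_j .
$$

All terms in $R$ have $r^2+r'^2\ge32$. We assign each term to the interval spanned by its fermion operators, extended by seven orbitals on each side, or to the ring if this does not fit. By (3), $R$ has size $O(q^{16})$ in the ordinary norm with weights $e^{3\ell}$.

We have $[H_0,p_j]=\Delta_jp_j$, where $\Delta_j=u-v(\hat n_{j-2}+\hat n_{j+5})$. Hence

$$
S=\sum_j\frac t{\Delta_j}\,(p_j^\dagger-p_j)
$$

has local size $O(q^4)$ and satisfies $[H_0,S]=-F_0$. Expanding in commutators gives

$$
\begin{aligned}
e^{-S}He^S={}&H_0+F_{33}+\tfrac12[F_0,S]+F_1+[F_1,S]+F_{24}+[F_{24},S]\\
&+F_{15}+[F_{33},S]+\tfrac13[[F_0,S],S]+\tfrac12[[F_1,S],S]+R'.
\end{aligned}\tag{14}
$$

By the commutator bound, $R'$ has size $O(q^{16})$ in the ordinary norm with weights $e^{2\ell}$. Thus $\|R'\|_2\le Cq^{16}/\gamma=O(q)$.

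The other terms in (14) have bounded length. For such a term on an arc $X$, the norm $|\cdot|$ is at most a constant times the largest value of

$$
\frac{|\langle\sigma'|\,\cdot\,|\sigma\rangle|}{\sqrt{(K_X(\sigma)+\gamma)(K_X(\sigma')+\gamma)}}
$$

over configurations $\sigma,\sigma'$ of $X$.

Consider first $F_{33}+\frac12[F_0,S]$ between configurations free of $11$. The only possible process in the commutator creates a pair $11$ and then undoes the same move. Since $\frac12[t(p_j+p_j^\dagger),(t/\Delta_j)(p_j^\dagger-p_j)]=(t^2/\Delta_j)[p_j,p_j^\dagger]$, these matrix elements are those of the diagonal operator

$$
G=\sum_j\left(M_{33}-t^2/\Delta_j\right)p_j^\dagger p_j ,
$$

in which $p_j^\dagger p_j$ projects on the string $010010$. The remaining matrix elements are bounded as follows.

| Term | Size | String present in $\sigma$ or $\sigma'$ | Norm |
|---|---|---|---|
| $F_1$ | $q^5$ | $11$, in both | $q^4$ |
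| $F_{33}+\frac12[F_0,S]-G$, $\ [F_1,S]$ | $q^9$ | $11$ | $q$ |
| $F_{24}$ | $q^{10}$ | $11$ or $000$ | $q^{1/2}$ |
| $F_{15}$, $[F_{33},S]$, $[[F_0,S],S]$, $[[F_1,S],S]$ | $q^{13}$ | $11$ | $q^5$ |
| $[F_{24},S]$ | $q^{14}$ | $11$, $000$ or $10101$ | $q^{1/2}$ |

The third column is verified case by case.

(i) Both ends of an $F_1$ move contain $11$. This settles $F_1$ and every product that begins or ends with $F_1$.

(ii) An $F_{24}$ move is $10x01\leftrightarrow01x10$, so one end contains $000$ if $x=0$ and $11$ if $x=1$. One end of an $F_{15}$ move contains $11$.

(iii) Each move of $F_0$ or $S$ changes $\#11$ by $\pm1$. Hence $[F_{33},S]$ and $[[F_0,S],S]$ change it by an odd number.

(iv) Suppose that $SF_1S$ joins two configurations free of $11$. Each intermediate configuration then has a single $11$, flanked by $00$ on both sides. But one end of an $F_1$ move contains $1011$ or $1101$, a contradiction.

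(v) Let $\sigma$ be free of $11$, $000$ and $10101$, and let $SF_{24}$ take it to $\sigma'$. The only $F_{24}$ move available is $01010\to10001$. It creates no $11$, because that would require $10101$ in $\sigma$. The move by $S$ must therefore create one, and $\sigma'$ contains $11$. The product $F_{24}S$ follows by taking adjoints.

It remains to rewrite $H_0+G$. For $x,y\in\{0,1\}$,

$$
\frac{t^2}{u-v(x+y)}=\frac{t^2}u+\Big(\frac J2+\gamma\Big)(x+y)+2\gamma xy+O(q^{18}).
$$

Up to terms of norm $O(q^3)$, therefore,

$$
G=w\,\#010010-\Big(\frac J2+\gamma\Big)(\#1010010+\#0100101)-2\gamma\,\#10100101.
$$

Let $\simeq$ denote equality up to counts of bounded strings containing $11$ or $000$. With coefficients $O(q^9)$, such counts have norm $O(q^5)$. Using (8) and listing the possible continuations of each string, we find

$$
\begin{gathered}
\#101\simeq n,\qquad\#010010\simeq N-n,\\
\#1010010\simeq\#0100101\simeq n-\#10101,\qquad2\,\#10100101\simeq2(n-\#10101)-I .
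\end{gathered}
$$

Equation (8) also gives $H_0=u\,\#11+v\,\#000+vn+v(\#111-2\,\#11)$, where the last term has norm $O(q^3)$. Adding these expressions, and allowing an error of norm $O(q^3)$,

$$
H_0+G=(v-J-4\gamma)n+w(N-n)+K+4\gamma\,\#10101.
$$

The last term here also has norm $O(q^3)$. No step refers to $L$ except the assignment of terms to the ring. ∎

**Lemma 2.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Suppose that $\|W\|_2\le\varepsilon\le\varepsilon_0$ for all $L\ge L_0$, and that the $W_\ell$ with $\ell<L$ do not depend on $L$. Then there are $L$-independent numbers $e',\mu'=O(\varepsilon\gamma)$ and number-conserving unitaries $U$ such that*

$$
\pm\left(U^\dagger(K+W)U-e'L-\mu'N-K\right)\le C\varepsilon\,(K+\gamma).
$$

*Proof.* For an arc $X$ of length $\ell<L$, let $P$ project on the kernel of $K_X$, and put $Q=1-P$. Then $K_X\ge\gamma Q$. Call an interaction $Z$ *quiet* if $Z_\ell P=0$ for every $\ell<L$.

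A quiet term on an arc $Y$ of length $\ell<L$ obeys $\pm Z_Y\le2|Z_\ell|K_Y$. Each term of $K$ lies in at most $\ell$ such arcs. Hence

$$
\pm\sum_{Y\subset X}Z_Y\le2\|Z\|^+_0\,(K_X+\gamma)\tag{15}
$$

for every arc $X$. This includes the ring, whose own terms contribute at most $L|Z_L|(K+\gamma)$.

Quiet interactions obey a commutator bound with no loss in $\alpha$. If $A_L=0$, then

$$
\|[Z,A]\|_\alpha\le8\,\|Z\|^+_\alpha\|A\|_\alpha.\tag{16}
$$

To see this, fix a term $A_X$. By (15), the $Z_Y$ with $Y\subset X$ together give a commutator on $X$ of norm at most $4\|Z\|_0^+|A_X|$. Any other $Y$ that meets $X$ contains an orbital just outside $X$. There are at most $2\ell$ of these for each length $\ell$, and each contributes at most $2|Z_\ell||A_X|$. Summing with the weights gives (16).

Next we split an arbitrary interaction $W$. Let $\ell<L$. The range of $P$ is spanned by the eight periodic patterns $g$ on $X$. They differ on the first seven orbitals, where $W_\ell$ is diagonal. So $PW_\ell P$ is diagonal, with entries $z_g$ obeying $|z_g|\le\gamma|W_\ell|$.

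Choose $e_\ell,\mu_\ell$ so that $e_\ell+\mu_\ell/3$ and $e_\ell+2\mu_\ell/5$ are the averages of $z_g$ over the translates of the two patterns. This is possible because the two densities differ. Then $z_g-e_\ell-\mu_\ell\hat n_1(g)$ sums to zero over the translates of each pattern, so it is a difference along each cycle of translates. There is thus a function $\chi$ of seven occupation numbers, bounded by $C\gamma|W_\ell|$, such that

$$
h_\ell=e_\ell+\mu_\ell\hat n_1+\chi(\hat n_1,\dots,\hat n_7)-\chi(\hat n_2,\dots,\hat n_8)
$$

equals $z_g$ on each pattern $g$. The translates of $h_\ell$ add up to $e_\ell L+\mu_\ell N$. Define

$$
B_\ell=QW_\ell P+\text{h.c.},\qquad Z'_\ell=W_\ell-B_\ell-h_\ell,\qquad A_\ell=-K_X^{-1}QW_\ell P-\text{h.c.},
$$

and put $Z'_L=W_L$ and $B_L=A_L=0$. All these terms belong to $X$. The interaction $Z'$ is quiet, and $[K,A]=-B$. Since $\|\rho K_X^{-1}Q\rho\|\le2$ and $\rho P\rho=\gamma P$, we have

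$$
|A_\ell|\le3|W_\ell|,\qquad|B_\ell|+|Z'_\ell|\le C|W_\ell|,\qquad|e_\ell|+|\mu_\ell|\le C\gamma|W_\ell|.\tag{17}
$$

We now iterate. Apart from terms linear in $L$ and $N$, which commute with every generator, the Hamiltonian at step $k$ is $K+Z^{(k)}+W^{(k)}$ with $Z^{(k)}$ quiet. Initially $Z^{(0)}=0$ and $W^{(0)}=W$. Split $W^{(k)}$ as above, set $Z^{(k+1)}=Z^{(k)}+Z'$, and conjugate by $e^A$. Because $[K,A]=-B$, the new remainder is

$$
W^{(k+1)}=\int_0^1e^{-sA}\left([Z^{(k+1)},A]+s[B,A]\right)e^{sA}\,ds.\tag{18}
$$

Take $\alpha_k=1+2^{-k}$ and $\eta_k=2^{-k-2}$, so that $\alpha_{k+1}=\alpha_k-2\eta_k$. We claim that $\|W^{(k)}\|_{\alpha_k}\le8^{-k}\varepsilon$. Assume this through step $k$.

By (12) and (17), the $Z'$ produced at step $i\le k$ has $\|Z'\|^+_{\alpha_i-\eta_i}\le C4^{-i}\varepsilon$. Summing over $i$ gives $\|Z^{(k+1)}\|^+_{\alpha_k-\eta_k}\le C\varepsilon$. By (16) and (12), both commutators in (18) then have $(\alpha_k-\eta_k)$-norm at most $C8^{-k}\varepsilon^2$. For small $\varepsilon_0$ we also have $\|A\|_{\alpha_k}\le3\cdot8^{-k}\varepsilon\le\eta_k/6$. So (13) gives

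$$
\|W^{(k+1)}\|_{\alpha_{k+1}}\le C8^{-k}\varepsilon^2\le8^{-k-1}\varepsilon,
$$

which proves the claim.

At fixed $L$ the generators have summable operator norms, so the product of the rotations converges to a unitary $U$. In the limit only $K$, the linear terms and a quiet $Z$ with $\|Z\|_0^+\le C\varepsilon$ remain. Equation (15) gives $\pm Z\le C\varepsilon(K+\gamma)$.

Finally, no operation shortens an arc, so all terms of length $\ell<L$ are independent of $L$. The total coefficients $e_\ell,\mu_\ell$ extracted at length $\ell$ are $O(\varepsilon\gamma e^{-\ell})$. Let $e',\mu'$ be their sums over all $\ell$. Using these in place of the sums over $\ell<L$ changes the Hamiltonian by $O(\varepsilon\gamma Le^{-L})$, which is within the stated bound. ∎

The two lemmas give (6), with $e_0L+\mu N=(v-J-4\gamma)n+w(N-n)+e'L+\mu'N$. In the $V_1$ model $w=0$, which gives the stated expansion of $\mu$. In that model $H\ge0$, and the Laughlin states are exact zero modes at $N=L/3$ [18]. There $k_1=0$, so (7) gives $|e_0+\mu/3|\,L\le\delta\gamma$ for all large $L$ divisible by 3. Hence $e_0=-\mu/3$, and the theorem is proved.

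In summary, on a sufficiently thin torus the exact spectrum above $\nu=1/3$ contains a qp band with $\beta_{qp}=2-1/3$, below a gap that is uniform in the number of electrons. The qp repel at the shortest separation and attract at the next. The repulsion fixes their statistics and opens the gap at $2/5$. The attraction makes the system pass directly from $1/3$ to $2/5$, with no stable daughter state in between. These are theorems about the thin torus only: we have not computed $q_0$, and we have not treated the sphere, the long-range Coulomb interaction, fillings near $1/m$ with $m\ge5$, or the qh daughter state $4/13$.
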